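# Equipartition without Parabolas: Thermal Fluctuations of the Cross-Entropy Loss in Deep Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise probes the low-loss region of a neural network. In simulations of classifiers, the loss is Gamma distributed as in a harmonic system, although the curvature is proportional to the temperature $T$. We derive this behavior for ReLU networks of any depth and width on separable data, with Gaussian confinement and without linearizing the network. At low temperature, the loss divided by $T$ is close in total variation to a Gamma law whose shape is an explicit function of the depth and the maximal margin. Under a regularity condition, which holds almost surely for bias-free networks on random data, the individual sample losses become independent Gamma variables. We also determine the curvature and the correlation half-time up to constants, and a windowed integrated correlation time with its exact prefactor. The results show that the fitted shape parameter does not in general count stiff directions.

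---

A classifier that fits its training data lives in a wide region of small loss, whose geometry governs the late stages of training. Jules, Brener, Kachman, Levi and Bar-Sinai [1] explored this region with Langevin dynamics and reported three numerical findings:

- **(a)** The loss is Gamma distributed, with scale $T$ and a shape $\alpha$ that varies slowly with $T$.
- **(b)** The effective number of samples contributing to the loss is close to $\alpha$.
- **(c)** Hessian eigenvalues scale as $T$, and the correlation time as $1/T$.

Their analytical model has one sample, one weight, a linear logit and a hard cutoff. It gives two moments of the loss and the mean curvature. The Gamma law, relation (b) and the relaxation time of the network were left as observations.

Existing theory covers neighboring situations. For an analytic loss that attains its minimum, a Gamma limit follows from the partition-function asymptotics of singular learning theory [2,3], and quantitative Laplace approximations exist for norm-like potentials [4]. Cross-entropy on separable data has no minimizer, and ReLU networks are not analytic. For such networks, weakly regularized minimizers approach maximal-margin solutions [5], and gradient flow approaches stationary points of the margin problem [6,7]. These results do not describe fluctuations. Recent work bounds the mean squared loss of wide networks under regularized Langevin dynamics [8] and identifies the wide-prior limit of linear logistic posteriors [9]. The closest exact result is due to O'Connell and Ortmann [10]: a Brownian particle with constant drift between linearly independent, flat exponential walls has independent Gamma wall energies.

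Here we treat the nonlinear network itself, under the dynamics

$$d\theta_t=-\nabla\mathcal L(\theta_t)\,dt-\kappa T\theta_t\,dt+\sqrt{2T}\,dW_t .\tag{1}$$

Some confinement $\kappa>0$ is needed, because $e^{-\mathcal L/T}$ is not integrable on separable data. It replaces the cutoff in the model of [1].

Our approach rests on one observation. All margins that matter are close to $\log(1/T)$, so a small dilation of the weights multiplies the loss by an almost deterministic factor. The virial identity, which is a fluctuation-dissipation relation [11], then becomes Stein's characterization of the Gamma law [12]. The same identity controls the dynamics, with no assumption on mixing between basins. Proofs are given in the supplementary information.

## I. The quadratic benchmark

A quadratic loss with $N_c$ stiff directions gives $\mathcal L/T\sim\Gamma_{N_c/2}$. Here $\Gamma_\alpha$ has density $s^{\alpha-1}e^{-s}/\Gamma(\alpha)$, and $\Gamma_0$ is the point mass at zero. The curvature and relaxation times of such a loss do not depend on $T$. This benchmark led [1] to read $2\alpha$ as the codimension of a low-loss manifold.

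## II. Network and ensemble

Consider a ReLU network $f$ with $k\ge1$ weight layers, $N$ parameters and $C\ge2$ classes. It may have biases. Its parameters are $\theta_0+\theta$, where $\theta_0$ is any fixed reference point. For $D$ samples $(x_i,y_i)$ and classes $c\ne y_i$, define

$$m_{ic}=f(x_i)_{y_i}-f(x_i)_c,\qquad \ell_i=\log\Big(1+\sum_{c\ne y_i}e^{-m_{ic}}\Big),\qquad \mathcal L=\frac1D\sum_i\ell_i .$$

Let $m^\circ_{ic}(\theta)$ be the margins obtained by setting $\theta_0$ and all biases beyond the first layer to zero. They are homogeneous of degree $k$, as in the homogenization of [7]. We assume that they can all be made positive, and put

$$R=\min\{|\vartheta| : m^\circ_{ic}(\vartheta)\ge1\text{ for all }i,c\}.\tag{2}$$

Without biases, this assumption says that the network can fit the data. With biases, it holds whenever the data can be fitted with one unit fewer in each hidden layer, because the spare units can carry a constant.

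We use the scaled variables

$$u=\log\frac1{DT},\qquad z_i=e^u\ell_i,\qquad S=\sum_i z_i=\frac{\mathcal L}{T}.$$

Brackets denote averages over the stationary density of (1), which is proportional to $e^{-E}$ with $E=S+\kappa|\theta|^2/2$. The results involve a shape $\alpha$ and a length $\xi$,

$$\alpha=\frac{\kappa R^2}{k}\,u^{2/k-1},\qquad \xi=\frac Rk\,u^{1/k-1},\tag{3}$$

and two error parameters,

$$\varepsilon=u^{-1/k}+\Big(1+\frac1\alpha\Big)\frac{\log u}{u},\qquad \delta=(1+\sqrt\alpha)\,\varepsilon .$$

In Sec. III we assume that $u>1$ and that $\delta$ is sufficiently small. The threshold, the constants $K$ and the implied constants depend only on the architecture, the data and $\theta_0$.

The confinement may depend on $T$. In particular, $\delta\to0$ as $T\to0$ for every $k$, both at fixed $\kappa$ and at fixed $\alpha$.

## III. Results: Fluctuations of the loss

**Theorem 1.** The stationary loss satisfies

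$$d_{\rm TV}\big(\mathrm{Law}(\mathcal L/T),\Gamma_\alpha\big)\le K\delta,$$

$$\langle\mathcal L\rangle=\alpha T\,[1+O(\varepsilon)],\qquad \operatorname{Var}\mathcal L=\alpha T^2\,[1+O(\delta)].$$

This proves (a) in the ensemble (1) and computes the shape. The minimizers of (2) may be degenerate, disconnected or located on ReLU kinks.

At fixed $\kappa$, Eq. (3) singles out depth two. On cooling, $\langle\mathcal L\rangle/T$ diverges for $k=1$, tends to $\kappa R^2/2$ for $k=2$, and vanishes as a power of $\log(1/T)$ for $k\ge3$.

### A. Contributions of individual samples

Let $\mathcal M$ be the set of minimizers in (2), and let

$$V(q)=\min\{|\vartheta|^2/2 : m^\circ_{ic}(\vartheta)\ge q_i\text{ for all }i,c\}.$$

We call the data *regular* if two conditions hold.

- **(R1)** $V$ is differentiable at $q=\mathbf 1$.
- **(R2)** For each $\vartheta\in\mathcal M$ and each $i$, there is a $C^1$ curve through $\vartheta$ with the following properties. The hidden pre-activations of the homogeneous network that vanish at $\vartheta$ on a training input stay zero along it. Every margin $m^\circ_{jc}$ that equals $1$ at $\vartheta$ has derivative $1_{i=j}$ there.

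Condition (R2) adapts linear independence of the active constraints to kinks. The normalized Lagrange multipliers

$$p_i=k\,\partial_iV(\mathbf 1)/R^2$$

are nonnegative and sum to one, since $V$ is monotone and homogeneous of degree $2/k$.

**Theorem 2.** For regular data, as $T\to0$ at fixed $\alpha$,

$$(z_1,\dots,z_D)\ \Rightarrow\ \Gamma_{\alpha p_1}\otimes\dots\otimes\Gamma_{\alpha p_D}.$$

Consequently, the participation ratio $\phi=(\sum_i\ell_i)^2/\sum_i\ell_i^2$ satisfies

$$\langle\phi^{-1}\rangle^{-1}\ \to\ \frac{1+\alpha}{1+\alpha/\phi_0},\qquad \phi_0=\Big(\sum_ip_i^2\Big)^{-1}.\tag{4}$$

If the network has no biases and the inputs have a joint density, then separable data are almost surely regular.

Equation (4) explains (b) and gives its range. The harmonic mean of $\phi$ is close to $\alpha$ when $1\ll\alpha\ll\phi_0$. For larger $\alpha$ it saturates at $\phi_0$, the effective number of support vectors.

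### B. Curvature and correlation time

Let $\chi(t)$ be the normalized stationary autocorrelation of the loss, and let $\tau_{1/2}$ be the time at which it falls to $1/2$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\nabla^2\mathcal L$, which exists almost everywhere.

**Theorem 3.**

(i) With probability at least $1-1/u$,

$$(1-K\varepsilon)\frac{\mathcal L}{\xi^2}\le\lambda_1\le K\frac{\mathcal L}{\xi^2},\qquad \lambda_N\ge-\frac Ku\,\frac{\mathcal L}{\xi^2}.$$

(ii) The half-time satisfies

$$\frac1K\,\frac{\xi^2}{(1+\alpha)T}\le\tau_{1/2}\le K\,\frac{\xi^2}{(1+\alpha)T}.$$

(iii) Put $\tau_*=\xi^2/(\alpha T)$. For $1\le\omega\le\delta^{-2}$,

$$\int_0^\infty e^{-t/(\omega\tau_*)}\chi(t)\,dt=\tau_*\Big[1+O\Big(\frac{1+\alpha^{-1}\log^2u}{\omega}+\delta\sqrt\omega\Big)\Big].$$

(iv) In the limit of Theorem 2, let $n$ be the number of positive $p_i$. Then $\xi^2\lambda_n/T$ is bounded away from zero in probability.

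Parts (i)–(iii) need no regularity. They prove (c) for the top eigenvalue and the correlation time, including the logarithmic corrections. The length $\sqrt{T\tau_{1/2}}$, which appeared constant in [1], is of order $\xi/\sqrt{1+\alpha}$. For $k\ge2$ it shrinks slowly on cooling.

The window in (iii) removes possible contributions from very slow transitions between basins. The error vanishes for $\omega=u^{1/k}$ at fixed $\alpha$, and for $\omega=\sqrt u$ at fixed $\kappa$ when $k\le3$. The resulting time can be written entirely in measurable quantities:

$$\tau_*=\frac{\langle|\theta|^2\rangle}{k^2\log^2(DT)\,\langle\mathcal L\rangle}\,[1+O(\varepsilon)].\tag{5}$$

Part (iv) shows that $2\alpha$ is not a codimension. At least $n$ directions are stiff however small $\alpha$ is, and a stronger confinement makes $2\alpha$ exceed $N$.

## IV. A linearized model at finite temperature

The constants above depend on the size of the network. This dependence disappears under the two approximations made in the model of [1], namely affine margins and the exponential loss $\ell_i=\sum_ce^{-m_{ic}}$. We allow any number of samples, classes and weights.

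**Theorem 4.** In this model, take any $T,\kappa>0$ and put $\alpha_i=\langle z_i\rangle$. Let $s_i>-1$, and suppose that a vector $v$ satisfies $v\cdot\nabla m_{ic}=\log(1+s_i)$ for all $i,c$. Then

$$e^{-\kappa|v|^2/2}\ \le\ \big\langle e^{-\sum_is_iz_i}\big\rangle\prod_i(1+s_i)^{\alpha_i}\ \le\ 1.\tag{6}$$

If $v_1\cdot\nabla m_{ic}=1$ for all $i,c$, then at fixed $\kappa$,

$$0\le\frac{d\langle S\rangle}{du}=\langle S\rangle-\operatorname{Var}S\le\kappa|v_1|^2 .\tag{7}$$

Such vectors exist whenever the margin gradients are linearly independent. The middle expression in (6) equals one for independent Gamma variables. Thus $\kappa|v|^2$ alone controls the deviation from that law, however correlated the samples are. Equation (7) shows that the effective shape is nondecreasing on cooling, which is the direction of the drift observed in [1].

## V. Summary and conclusions

For deep ReLU classifiers, we have derived the Gamma law of the loss and the temperature dependence of the curvature and relaxation time. For regular data, we have also found how the loss is shared among samples. The shape parameter measures the total force with which the confinement presses the network against its margin constraints. Equations (4) and (5) can be tested without fitted constants.

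Three limitations remain. First, regularity is an assumption for networks with biases, although only Theorems 2 and 3(iv) use it. Second, our error bounds decay as powers of $\log(1/T)$, with constants that we have not estimated. Third, the simulations of [1] use $\kappa=0$, so their plateau is not a normalizable Boltzmann state. We do not claim that those runs lie in the asymptotic regime of Sec. III, and a theory of the unconfined plateau remains open.

---

# Supplementary information

## S1. Concentration and the virial identity

Each margin is continuous and agrees with a polynomial of degree at most $k$ on each of finitely many semialgebraic pieces. Hence, almost everywhere,

$$|m-m^\circ|+|\theta\cdot\nabla m-km|+|\nabla m|+(1+|\theta|)\|\nabla^2m\|\le K(1+|\theta|)^{k-1}.\tag{S1}$$

The first term is bounded by induction over layers, since ReLU is 1-Lipschitz. The second is bounded by Euler's identity for the top-degree part of each polynomial.

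Put $z_{ic}=e^{u-m_{ic}}/(1+\sum_{c'}e^{-m_{ic'}})$. Then

$$\nabla z_i=-\sum_cz_{ic}\nabla m_{ic},\qquad \sum_cz_{ic}=e^u(1-e^{-\ell_i})\le z_i .\tag{S2}$$

In particular, $|\nabla\log S|\le K(1+|\theta|)^{k-1}$. Define

$$\rho=-\frac{\theta\cdot\nabla\log S}{ku},\qquad A=\frac{\kappa|\theta|^2-N}{ku},\qquad Y=\rho S-A .$$

Let $F$ be locally Lipschitz, with $F$ and $\nabla F$ of polynomial growth. Integrating $\operatorname{div}(\theta Fe^{-E})$ gives

$$\langle YF\rangle=-\frac{\langle\theta\cdot\nabla F\rangle}{ku},\qquad\text{and so}\qquad\langle(\rho S-A)g(S)\rangle=\langle\rho Sg'(S)\rangle .\tag{S3}$$

**Lemma.** We have $\operatorname{Var}E\le K\log^2u$. For each fixed $J$ there is an event $G$ with $\langle(1+E)^J1_{G^c}\rangle\le u^{-J}$, on which $S\le u^4$ and each of

$$\frac{\min m_{ic}}{u},\qquad\frac{|\theta|}{Ru^{1/k}},\qquad\rho,\qquad\frac A\alpha$$

equals $1+O(\varepsilon)$.

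*Proof.* Small $\delta$ implies that $u$ is large and $u^{-1}\le\alpha\le u^2$. Thus $\kappa$ lies between fixed powers of $u$.

Take $\vartheta\in\mathcal M$. By (S1), all margins at $(u^{1/k}+K)\vartheta$ are at least $u$ if $K$ is large enough. At that point $S\le DC$. With $E_0=\kappa R^2u^{2/k}/2=k\alpha u/2$, we get

$$E_{\min}\le E_0(1+Ku^{-1/k})+K\le Ku^3 .$$

The bound on $\nabla\log S$ shows that $E\le E_{\min}+1$ on a ball of radius $u^{-K}$ around a minimizer. Hence $\int e^{-E}\ge u^{-K}e^{-E_{\min}}$. Also $\operatorname{vol}\{E\le y\}\le K(y/\kappa)^{N/2}$. Summing over unit energy shells gives

$$\mathbb P(E>E_{\min}+t)\le u^Ke^{-t/2}.$$

This proves the variance bound. It also proves the bound on $G^c$ for $G=\{E\le E_{\min}+K_J\log u\}$ with $K_J$ large.

On $G$ we have $S\le u^4$ and $\kappa|\theta|^2/2\le E_0(1+K\varepsilon)$. The second inequality gives $|\theta|\le Ru^{1/k}(1+K\varepsilon)$. The first gives $\ell_i\le u^4e^{-u}$. Writing $M=\min m_{ic}$ and using (2) and (S1), we obtain

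$$u-K\log u\le M\le(|\theta|/R)^k+Ku^{1-1/k}.$$

The estimates for $M$, $|\theta|$ and $A$ follow.

Finally, (S1) and (S2) give

$$\rho=\frac1u\sum_{i,c}\frac{z_{ic}}S\,m_{ic}+O(u^{-1/k}).$$

Up to a factor $1+O(u^4e^{-u})$, the weights $z_{ic}/S$ equal $e^{-m_{ic}}/\sum_{j,c'}e^{-m_{jc'}}$. The mean margin under the latter weights lies in $[M,M+DC]$, because $xe^{-x}\le1$. Thus $\rho=1+O(\varepsilon)$. ∎

Every quantity to which we apply the lemma is bounded by $u^K(1+E)^K$, with $K$ independent of $J$. We fix $J$ so large that $G^c$ contributes $O(u^{-10})$ to each average, and absorb these contributions into the errors.

## S2. Proof of Theorem 1

Taking $g=1$ in (S3) gives $\langle S\rangle=\alpha[1+O(\varepsilon)]$. Taking $g(s)=s-\alpha$ gives

$$\langle\rho(S-\alpha)^2\rangle=\langle\rho S\rangle+\langle(A-\rho\alpha)(S-\alpha)\rangle .$$

By Cauchy–Schwarz, $y=\langle(S-\alpha)^2\rangle/\alpha$ satisfies $y=1+O(\varepsilon)+O(\varepsilon\sqrt{\alpha y})$. Hence $y=1+O(\delta)$. Subtracting $(\langle S\rangle-\alpha)^2=O(\alpha\delta^2)$ from $\alpha y$ gives the variance.

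Now let $h:(0,\infty)\to[0,1]$ be continuous, with mean $\bar h$ under $\Gamma_\alpha$. The function

$$g(s)=s^{-\alpha}e^s\int_0^s(h(t)-\bar h)\,t^{\alpha-1}e^{-t}dt$$

solves $sg'+(\alpha-s)g=h-\bar h$.

For $s>\alpha$, replace $\int_0^s$ by the equal quantity $-\int_s^\infty$. Substitute $t=se^x$. In both cases the absolute value of the integrand, including the prefactor, is at most

$$e^{\alpha x-s(e^x-1)}\le e^{\alpha(1+x-e^x)}.$$

Integrating over $x\in\mathbb R$ and using Stirling's formula gives

$$|g|\le e^\alpha\alpha^{-\alpha}\Gamma(\alpha)\le K(1+\sqrt\alpha)/\alpha .$$

The differential equation then gives $|sg'-sg|\le K(1+\sqrt\alpha)$, so (S3) applies to $g$. It yields

$$\langle h(S)\rangle-\bar h=\langle(1-\rho)(Sg'-Sg)\rangle+\langle(\alpha-A)g\rangle .$$

By the lemma, the right side is $O(\delta)$ uniformly in $h$. The supremum over such $h$ is the total variation distance. ∎

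## S3. Proof of Theorem 2

**Rescaling.** Write $\theta=u^{1/k}\vartheta$ and $\tilde m_{jc}(\vartheta)=m_{jc}(\theta)/u$. In this section, gradients are taken in $\vartheta$. The $\tilde m_{jc}$ are margins of a ReLU network whose parameters are polynomials in $(\vartheta,u^{-1/k})$, and they reduce to $m^\circ_{jc}$ at $u=\infty$. By the lemma and compactness, $G$ eventually lies in any given neighborhood of $\mathcal M$.

**Directions that move one sample.** Fix $\vartheta^*\in\mathcal M$, and let $X_i$ be the tangent of the curve $\vartheta(t)$ in (R2). Inactive constraints keep their slack for small $t$. Therefore

$$|\vartheta(t)|^2/2\ge V(\mathbf 1+te_i+o(t))$$

for both signs of $t$, with equality at $t=0$. By (R1), $\vartheta^*\cdot X_i=\partial_iV(\mathbf 1)$.

We claim that, for every node of the network on every training input, the derivative in direction $X_i$ converges to the derivative along the curve as $(\vartheta,u)\to(\vartheta^*,\infty)$, outside null sets. The claim holds for the parameters and passes through sums and products. It passes through a ReLU whose input is nonzero at $\vartheta^*$.

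If the input is zero, it stays zero along the curve, so its directional derivative tends to zero by induction. The directional derivative of the output is no larger in modulus, and the output also vanishes along the curve. This proves the claim.

Fix $\zeta>0$. Cover $\mathcal M$ by finitely many small neighborhoods, and combine their vectors with a partition of unity. We obtain smooth, compactly supported fields $X_i$ and a number $\gamma>0$, all independent of $u$, with the following properties. For large $u$ and almost everywhere on $G$, we have $|k\,\vartheta\cdot X_i/R^2-p_i|\le\zeta$, and every pair $(j,c)$ satisfies

$$\tilde m_{jc}\ge1+\gamma\qquad\text{or}\qquad|X_i\cdot\nabla\tilde m_{jc}-1_{i=j}|\le\zeta\ \text{ for all }i.\tag{S4}$$

Indeed, the first alternative holds if the pair is inactive at the center of some neighborhood containing $\vartheta$. Otherwise the second holds for each vector being averaged, and hence for the average.

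**The limit law.** In the first alternative, $z_{jc}\le e^{-\gamma u}$. Thus, on $G$,

$$u^{-1}X_i\cdot\nabla z_j=-1_{i=j}\,z_i+O(\zeta z_j)+o(1),$$

$$u^{-1}X_i\cdot\nabla(\kappa|\theta|^2/2)=\alpha p_i+O(\alpha\zeta).$$

Let $F=e^{-s\cdot z}$ with all $s_j>0$, and integrate $u^{-1}\operatorname{div}(X_iFe^{-E})$. Since $\langle S\rangle$ is bounded and $u^{-1}\operatorname{div}X_i\to0$,

$$\big\langle[(1+s_i)z_i-\alpha p_i]F\big\rangle=O(\zeta)+o(1).$$

Here the constant depends on $s$ and $\alpha$ but not on $\zeta$.

The laws of $z$ are tight. Let $u\to\infty$ and then $\zeta\to0$. The Laplace transform $\Phi$ of any limit satisfies

$$(1+s_i)\,\partial_i\Phi=-\alpha p_i\Phi,\qquad\Phi(0)=1.$$

Hence $\Phi=\prod_i(1+s_i)^{-\alpha p_i}$.

The limit of $z/S$ is therefore Dirichlet, with second moments $p_i(1+\alpha p_i)/(1+\alpha)$. Summing over $i$ gives (4), since $\phi^{-1}$ is bounded and continuous away from $z=0$.

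**Almost sure regularity.** We adapt the Sard argument for generic constraint qualification [13]. Without biases, write $x_i=r_i\hat x_i$ and condition on the directions $\hat x_i$. There are finitely many labelings, so we may also fix the labels. The minimal margin of sample $i$ is $r_i\hat M_i(\vartheta)$, where $\hat M_i$ does not depend on $r$.

Partition parameter space according to the signs of all pre-activations and of all differences $m^\circ_{ic}-m^\circ_{ic'}$. The parts do not depend on $r$. They are semialgebraic, so each is a finite disjoint union of smooth manifolds [14]. On each such manifold $\Sigma$, every $\hat M_i$ agrees with a polynomial.

By Sard's theorem, for almost every $r$, the vector $(1/r_i)_{i\in I}$ is a regular value of $(\hat M_i)_{i\in I}|_\Sigma$ for every $\Sigma$ and every index set $I$. Given $\vartheta\in\mathcal M$, take its manifold $\Sigma$ and its set $I$ of active samples. For $i\in I$, surjectivity of the differential supplies a curve in $\Sigma$ with the required derivatives. This curve preserves zero pre-activations and ties between margins. For $i\notin I$, the constant curve suffices. This proves (R2).

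Finally, $V(q)=\hat V(q_1/r_1,\dots,q_D/r_D)$ for a semialgebraic function $\hat V$ independent of $r$. Such a function is differentiable almost everywhere, which proves (R1). ∎

## S4. Proof of Theorem 3

**Curvature.** Differentiating (S2) in $\theta$ gives

$$\nabla^2S=\sum_{i,c}z_{ic}\nabla m_{ic}\nabla m_{ic}^{\top}-\sum_{i,c}z_{ic}\nabla^2m_{ic}-e^{-u}\sum_i\nabla z_i\nabla z_i^\top .$$

On $G$, the last two terms have norm $O(S/(u\xi^2))$. The first is positive semidefinite, with norm at most $KS/\xi^2$. By Cauchy–Schwarz, its quadratic form at $\theta/|\theta|$ is at least

$$\frac{(\theta\cdot\nabla S)^2}{S|\theta|^2}=\frac{S}{\xi^2}\,[1+O(\varepsilon)].$$

This proves (i).

For (iv), take $\zeta=1/(2D)$ in (S4). For each $j$ with $p_j>0$, choose the class $c(j)$ with the largest $z_{jc}$. By Theorem 2, these $n$ weights are bounded away from zero in probability. With probability tending to one, they therefore fall under the second alternative of (S4).

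The matrix $(X_i\cdot\nabla_\vartheta\tilde m_{jc(j)})$ on these indices is then within $1/2$ of the identity. The fields $X_i$ are bounded, so the Gram matrix of these $n$ gradients is bounded below. Since $\nabla_\theta m=u^{1-1/k}\nabla_\vartheta\tilde m$, the Hessian formula proves (iv).

**The semigroup.** The stationary process (1) is the reversible diffusion with Dirichlet form $\mathcal E(F)=T\langle|\nabla F|^2\rangle$. Write $P_t=e^{t\mathcal G}$ for its semigroup, $\|\cdot\|$ for the $L^2$ norm, and $\sigma^2=\operatorname{Var}S$. Then

$$\chi(t)=\|P_{t/2}(S-\langle S\rangle)\|^2/\sigma^2 .$$

**Lower bound in (ii).** Jensen's inequality for the spectral measure gives $\chi(t)\ge e^{-t\mathcal E(S)/\sigma^2}$. By (S1), (S2) and the lemma, $\mathcal E(S)\le KT\alpha(1+\alpha)/\xi^2$. Theorem 1 completes the bound.

**Upper bound in (ii).** Let $h(s)=1$, or $h(s)=\min(1,s^\eta)$ with $0<\eta<1$. Set $Y_h=hY-\rho Sh'$, where $h$ is evaluated at $S$. Applying (S3) to $hF$ gives

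$$\langle Y_hF\rangle=-\frac{\langle h\,\theta\cdot\nabla F\rangle}{ku}.$$

This extends by density to the form domain. Take $F=P_tY_h$, and use the spectral bound $\mathcal E(P_tY_h)\le\|P_{t/2}Y_h\|^2/(et)$. We get $\|P_{t/2}Y_h\|\le\|h\theta\|/(ku\sqrt{eTt})$. Since $\langle Y_h\rangle=0$,

$$\sigma\sqrt{\chi(t)}\le\sqrt{\operatorname{Var}(S-Y_h)}+\frac{\|h\theta\|}{ku\sqrt{eTt}}.\tag{S5}$$

For $h=1$, we have $S-\alpha-Y=(1-\rho)S+A-\alpha$. Hence

$$\operatorname{Var}(S-Y)\le K\delta^2\alpha .\tag{S6}$$

Then (S5) gives $\tau_{1/2}\le K\xi^2/(\alpha T)$. This suffices when $\alpha$ exceeds any fixed $\alpha_0>0$.

For $\alpha\le\alpha_0\le1$, take $h=\min(1,s^\eta)$. Equation (S3) with $g=h^2$ gives $2\eta\langle\rho h^21_{S<1}\rangle\le K\alpha$, because $A>0$ on $G$. Together with $\mathbb P(S\ge1)\le\langle S\rangle$, this yields $\langle h^2\rangle\le K\alpha/\eta$. Next,

$$S-Y_h=S(1-h)+Sh(1-\rho)+Ah+\eta\rho h1_{S<1}.$$

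Since $S(1-h)\le\eta\sqrt S$, this has norm at most $K\sqrt\alpha\,(\sqrt\eta+\varepsilon+\sqrt\alpha)$. Thus (S5) becomes

$$\sqrt{\chi(t)}\le K(\sqrt\eta+\varepsilon+\sqrt{\alpha_0})+\frac{K\xi}{\sqrt{\eta Tt}}.$$

Choosing $\eta$ and $\alpha_0$ as small constants gives $\tau_{1/2}\le K\xi^2/T$.

**Part (iii).** Put $w=\omega\tau_*$ and introduce the resolvent form, as in [15]:

$$Q(F)=\langle F\,(w^{-1}-\mathcal G)^{-1}F\rangle,\qquad 0\le Q(F)\le w\|F\|^2 .$$

The required integral is $Q(S-\langle S\rangle)/\sigma^2$.

Let $B=|\theta|^2/(2ku)$. Equation (S3) says that $\mathcal GB=TY$. For $\lambda\ge0$ we have $\lambda-w^{-1}\le\lambda^2/(\lambda+w^{-1})\le\lambda$, so the spectral theorem gives

$$\mathcal E(B)-\frac{\operatorname{Var}B}{w}\le T^2Q(Y)\le\mathcal E(B).$$

By the lemma, $\mathcal E(B)=T\xi^2[1+O(\varepsilon)]$. Moreover $B=(\xi^2/\alpha)(E-S)$, so

$$\operatorname{Var}B\le K\xi^4(\log^2u+\alpha)/\alpha^2.$$

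It follows that $Q(Y)\le K\xi^2/T$ and

$$Q(Y)=\frac{\xi^2}T\Big[1+O\Big(\varepsilon+\frac{1+\alpha^{-1}\log^2u}\omega\Big)\Big].$$

By (S6), $Q(S-\langle S\rangle-Y)\le K\omega\delta^2\xi^2/T$. Cauchy–Schwarz for $Q$, followed by division by $\sigma^2=\alpha[1+O(\delta)]$, proves (iii). Equation (5) follows from the lemma and Theorem 1. ∎

## S5. Proof of Theorem 4

Put $b_i=\log(1+s_i)$ and

$$\Psi(t)=\log\int\exp\Big(-\sum_ie^{tb_i}z_i(\theta)-\frac\kappa2|\theta|^2\Big)d\theta .$$

The integrand is jointly log-concave in $(t,\theta)$. Marginals of log-concave functions are log-concave [16], so $\Psi''\le0$.

The substitution $\theta\to\theta+tv$ multiplies $z_i$ by $e^{-tb_i}$. Hence

$$\Psi(t)-\Psi(0)=-\tfrac12\kappa t^2|v|^2+\log\langle e^{-\kappa t\,v\cdot\theta}\rangle .$$

The last term is convex in $t$. Therefore $-\kappa|v|^2\le\Psi''\le0$.

We also have $\Psi'(0)=-\sum_ib_i\alpha_i$ and $\Psi(1)-\Psi(0)=\log\langle e^{-s\cdot z}\rangle$. Taylor's formula now gives (6).

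When all $b_i=1$, a change in $t$ is a change in $u$. Then $-\Psi''(0)=d\langle S\rangle/du=\langle S\rangle-\operatorname{Var}S$, which gives (7). ∎
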